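# Jumps in the independence series: a short proof by edge density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon and Lubetzky proved that the normalized independence numbers of the strong powers of a graph can stay logarithmic until any prescribed power and then become polynomial. They also proved that such jumps can occur at any finite set of prescribed powers. We give a short proof of both theorems. It rests on one deterministic observation: if every large vertex set has less than a $1/k$ fraction of its pairs non-adjacent, then $k$ coordinates are too few to distinguish many words. No probability is computed in any product graph.

## 1. Introduction

The vertices of the strong product $G_1\cdots G_k$ are the words $(x_1,\dots,x_k)$ with $x_i\in V(G_i)$. Say that coordinate $i$ *separates* two words if their $i$-th letters are distinct and non-adjacent in $G_i$. A set of words is independent exactly when every two of them are separated by some coordinate. Put
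$$a_k(G)=\alpha(G^k)^{1/k}.$$
The Shannon capacity of $G$ is $\sup_k a_k(G)$. We prove the two theorems of Alon and Lubetzky [2].

**Theorem 1.** *For every $\nu\ge2$ there are graphs $G$ with an arbitrarily large number $N$ of vertices such that*
$$a_k(G)\le c_{k,\nu}\log_2N\quad\text{for all }k<\nu,\qquad\text{and}\qquad a_\nu(G)\ge N^{1/\nu}.$$

For $\nu=1$ any edgeless graph does this.

**Theorem 2.** *For all positive integers $\nu_1<\dots<\nu_s$ and every $\varepsilon>0$ there is a graph $G$ such that $a_k(G)<a_{\nu_i}(G)^{\varepsilon}$ for every $i$ and every $k<\nu_i$.*

### Previous proofs

The case $\nu=2$ of Theorem 1 is due to Alon and Orlitsky [4]. The only proof of the general case that I know is that of [2]. It deletes one random edge from each orbit of a cyclic action on a complete graph. For each $k<\nu$, it filters a set of words until the adjacency events become independent, computes and minimizes their probabilities, and takes a union bound in $G^k$. A remark in [2] sketches a simpler random graph, which needs a similar calculation and loses a constant factor in $a_\nu$.

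For Theorem 2, the analysis in [2] is carried out twice more: for powers $k\ge\nu$, and for products of several random graphs. The authors stress that the factors must be analysed together and cannot be chosen separately.

A related algebraic construction [3], extending [1], gives graphs whose disjoint unions have large capacity only for prescribed subfamilies. Its upper bounds are subpolynomial but not logarithmic, so it does not give Theorem 1.

### What is new

Lemma 3 below is a deterministic bound on the independence number of a product. Its hypothesis concerns only the edge densities of each factor on its own. This has three effects.

* All the probabilistic analysis of products is replaced by the pigeonhole principle. The only random input is the standard fact that a random edge colouring is nearly balanced on every set of at least logarithmic size.
* Separately chosen graphs can be combined. Theorem 2 follows by taking a disjoint union of the examples for Theorem 1. The auxiliary estimates of [2] for powers beyond a jump are not needed, and we do not reprove them.
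* Any sufficiently balanced colouring works, including known explicit ones.

The complete proof is in Sections 2 and 3. Its only outside ingredient is the Chernoff bound: if $X$ is binomial with mean $\mu$ and $0<\delta\le1$, then
$$\Pr[X\ge(1+\delta)\mu]\le e^{-\delta^2\mu/3}.$$

The induction in Lemma 3 is that of the Erdős–Rado sunflower lemma [7]. A similar greedy selection is used in [2] to obtain independent events. Random colourings go back to Erdős [5], and diagonal independent sets from colourings appear in [6, 4]. Our graphs $G_c$ are the columns of the graph sketched in the remark in [2]. We combine them by disjoint union, as in [1, 3].

## 2. Two lemmas

Let $t,k$ be positive integers. Call a graph **$(t,k)$-dense** if every set $U$ of more than $t$ vertices contains fewer than $\frac1k\binom{|U|}2$ non-adjacent pairs. The property is preserved when $t$ increases or $k$ decreases. It holds vacuously for graphs with at most $t$ vertices.

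**Lemma 3.** *If $G_1,\dots,G_k$ are $(t,k)$-dense, then $\alpha(G_1\cdots G_k)\le k!\,t^k$. Consequently, if $G$ is a disjoint union of $r$ graphs, each $(t,k)$-dense, then*
$$a_k(G)\le rkt.$$

*Proof.* We use induction on $k$. The case $k=1$ is the definition. Let $S$ be an independent set of words, and let $T\subseteq S$ be a maximal subset in which any two words differ in every coordinate.

We claim that $|T|\le t$. Otherwise, the $i$-th letters of the words of $T$ are $|T|>t$ distinct vertices of $G_i$, so coordinate $i$ separates less than a $1/k$ fraction of the pairs in $T$. The $k$ coordinates together then fail to separate some pair, a contradiction.

By maximality, every word of $S$ agrees with some word of $T$ in some coordinate. Thus $S$ is covered by at most $kt$ subsets, each constant in one coordinate. Deleting that coordinate leaves an independent set of the same size in the product of the other $k-1$ graphs. Hence
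$$|S|\le kt\cdot(k-1)!\,t^{k-1}=k!\,t^k.$$

For the last assertion, $G^k$ is a disjoint union of $r^k$ such products, so $\alpha(G^k)\le r^kk!\,t^k\le(rkt)^k$. ∎

**Lemma 4.** *Let $\nu,n\ge2$ and $t=\lceil6\nu^3\ln n\rceil$. There are $(t,\nu-1)$-dense graphs $G_1,\dots,G_\nu$, each on $n$ vertices, with $\alpha(G_1\cdots G_\nu)\ge n$.*

*Proof.* Colour the edges of $K_n$ independently and uniformly with $\nu$ colours. Let $G_c$ be $K_n$ with the edges of colour $c$ deleted. If $xy$ has colour $c$, then coordinate $c$ separates $(x,\dots,x)$ from $(y,\dots,y)$. So the $n$ constant words are independent.

Fix a colour and a set of $u>t$ vertices. By the Chernoff bound with $\mu=\binom u2/\nu$ and $\delta=1/(\nu-1)$, the probability that this colour occupies at least a $1/(\nu-1)$ fraction of the pairs in the set is at most
$$\exp\Big(-\frac{u(u-1)}{6\nu^3}\Big)\le n^{-u}.$$
Therefore the probability that some $G_c$ is not $(t,\nu-1)$-dense is at most
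$$\nu\sum_{u>t}\binom nu n^{-u}\le\nu\sum_{u>t}\frac1{u!}\le\frac\nu t<1.\qquad∎$$

## 3. Proofs of the theorems

**Proof of Theorem 1.** For any $n\ge 2$, let $G$ be the disjoint union of the graphs of Lemma 4. It has $N=\nu n$ vertices. For $k<\nu$, Lemma 3 gives
$$a_k(G)\le\nu kt\le6k\nu^4\ln N.$$
The graph $G^\nu$ contains $\nu!$ disjoint copies of $G_1\cdots G_\nu$, one for each ordering of the factors, with no edges between them. Hence $\alpha(G^\nu)\ge\nu!\,n\ge N$. ∎

**Proof of Theorem 2.** An index $\nu_i=1$ imposes no condition, so assume $\nu_1\ge2$. Put $r=\nu_1+\dots+\nu_s$ and fix an integer $D\ge2\nu_s/\varepsilon$. Let $n_j=m^{D^j}$ for $0\le j\le s$, where the integer $m$ is so large that
$$m>r\nu_s\qquad\text{and}\qquad m\ge6\nu_s^3D^s\ln m=6\nu_s^3\ln n_s.$$
For each $j=1,\dots,s$, take the $\nu_j$ graphs given by Lemma 4 for $(\nu_j,n_j)$. Let $G$ be the disjoint union of all $r$ graphs. Then $a_{\nu_i}(G)\ge n_i^{1/\nu_i}$ for every $i$.

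Now let $k<\nu_i$. All $r$ graphs are $(n_{i-1},k)$-dense:

* those with $j<i$ have at most $n_{i-1}$ vertices;
* those with $j\ge i$ are $(m,\nu_j-1)$-dense, where $m\le n_{i-1}$ and $k\le\nu_j-1$.

By Lemma 3,
$$a_k(G)\le rk\,n_{i-1}<n_{i-1}^2\le n_{i-1}^{D\varepsilon/\nu_i}=n_i^{\varepsilon/\nu_i}\le a_{\nu_i}(G)^\varepsilon.\qquad∎$$

## 4. Complements

Nothing in this section is needed for the proofs above.

**The constants in Theorem 1.** The theorem leaves $c_{k,\nu}$ unspecified, and the proof in [2] gives $c_{k,\nu}=O(k^4\nu)$. Our argument gives the same order if Lemma 4 is run with a separate threshold for each $k<\nu$. A colour has probability at most $1/(k+1)$, so the Chernoff bound with $\delta=1/k$ allows the threshold $t_k=\lceil6k^2(k+1)\ln n\rceil$. The total failure probability is at most $\sum_{k<\nu}\nu/t_k$, which is below $1$ for large $n$. Lemma 3 then gives $a_k\le\nu kt_k=O(k^4\nu\log N)$.

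**The size of the jumps in Theorem 2.** As in [2], every jump is polynomial in the number $N$ of vertices. Indeed, $N\le rn_s\le m^{D^s+1}$. For $\varepsilon\le1$ and $k<\nu_i$, the last display of Section 3 gives $a_{\nu_i}/a_k\ge m/(r\nu_s)$.

**Explicit graphs.** Since only density is used, the random colouring can be replaced by a two-source extractor, at some cost in the bound. Li [8], building on work of Chattopadhyay and Zuckerman, proved the following. There are a constant $C$ and polynomial-time computable maps
$$E:\{0,1\}^\ell\times\{0,1\}^\ell\to\{0,1\}^{b(\ell)},\qquad b(\ell)\to\infty,$$
such that $E(X,Y)$ is within total variation distance $\ell^{-\Omega(1)}$ of uniform whenever $X,Y$ are independent and each is uniform on a set of size at least $K=\lceil2^{(\log_2\ell)^C}\rceil$.

**Corollary 5.** *For each fixed $\nu\ge2$ there is an infinite family of graphs, with adjacency computable in time polylogarithmic in the number $N$ of vertices, such that $a_\nu\ge N^{1/\nu}$ and $a_k\le\exp\big(O((\log\log N)^C)\big)$ for all $k<\nu$.*

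*Proof.* Let $n=2^\ell$, identify the vertices of $K_n$ with $\ell$-bit integers, and give the pair $x<y$ the colour $E(x,y)\bmod\nu$. Let $U$ be a set of more than $t=2\nu^2K$ vertices. Split it into consecutive blocks of sizes between $K$ and $2K$.

At most a $1/\nu^2$ fraction of the pairs of $U$ lie inside blocks. Between any two blocks, each colour has density at most $1/\nu+o(1)$. So for large $\ell$ each colour has density in $U$ at most
$$\frac1\nu+\frac1{\nu^2}+o(1)<\frac1{\nu-1}.$$
The graphs $G_c$ defined from this colouring are therefore $(t,\nu-1)$-dense, and the proof of Theorem 1 applies with this $t$. ∎
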